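\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\ssat}{\mathit{ssat}}

\title{\bf A short proof of the limit theorem for degree-restricted
semi-saturation numbers of cliques}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A graph is $K_r$-semi-saturated if joining any two nonadjacent vertices
produces a new $K_r$. Let $\ssat^{\Delta}(n,K_r)$ be the least number of
edges in such a graph with $n$ vertices and no degree above $\Delta$.
He, Lu, Qiu and Xu proved that $\ssat^{cn}(n,K_r)/n$ converges to a
piecewise linear function $A_{r-2}(c)$ for every $c\in(0,1]$ outside a
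sequence of rationals tending to $0$.

We give a short, self-contained proof, which also improves the error term
in $\ssat^{cn}(n,K_r)$ from $o(n)$ to $O(1)$. In addition, we give a short
derivation of their formula for $A_{r-2}(c)$ when $\frac{r}{r+2}<c<1$.
\end{abstract}

\section{Introduction}

All graphs are finite and simple. For a vertex $v$ of a graph $G$, we write
$N(v)$ for its neighbourhood, $N[v]=N(v)\cup\{v\}$ and $d(v)=|N(v)|$. The
number of edges of $G$ is $e(G)$, its maximum degree is $\Delta(G)$, and
$e(S,T)$ counts the edges between disjoint vertex sets $S$ and $T$. The
graph $G$ is \emph{$K_r$-semi-saturated} if any two distinct nonadjacent
vertices have a $K_{r-2}$ in their common neighbourhood. Put
\[
\ssat^{\Delta}(n,K_r)=\min\{e(G): G\text{ is $K_r$-semi-saturated},\
|V(G)|=n,\ \Delta(G)\le\Delta\}.
\]

Without a degree restriction the minimum is $(r-2)n-\binom{r-1}{2}$, by a
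theorem of Erd\H{o}s, Hajnal and Moon \cite{EHM}. For $r=3$ the restricted
problem concerns graphs of diameter two and was studied by Erd\H{o}s,
R\'enyi and S\'os \cite{ERS}. Pach and Sur\'anyi \cite{PS} reduced it to
linear programming and showed that $\ssat^{cn}(n,K_3)/n$ converges for all
$c$ outside a sequence tending to $0$. For graphs that must also be
$K_r$-free, such limit theorems are due to F\"uredi and Seress \cite{FS}
when $r=3$, and to Alon, Erd\H{o}s, Holzman and Krivelevich \cite{AEHK}
when $r\ge4$. Recently He, Lu, Qiu and Xu \cite{HLQX} adapted the method of
\cite{AEHK} to semi-saturated graphs with $r\ge4$.

Their limit is defined through hypergraphs. A \emph{hypergraph} $\cH$ is a
nonempty finite family of finite sets, called hyperedges, whose union is
the vertex set $V(\cH)$. It is \emph{$k$-intersecting} if $|H\cap H'|\ge k$
for all $H,H'\in\cH$, including $H=H'$.

\begin{definition}
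A \emph{weighting} of $\cH$ is a vector $(y_H)_{H\in\cH}$ of nonnegative
reals with sum $1$. Its \emph{cost} is $\sum_H |H|y_H$, and the \emph{load}
of a vertex $x$ is $\sum_{H\ni x}y_H$. It is a \emph{$c$-weighting} if no
load exceeds $c$. Let $a(\cH,c)$ be the least cost of a $c$-weighting of
$\cH$, or $\infty$ if there is none. For $c>0$ let
\[
A_k(c)=\inf\{a(\cH,c):\cH\text{ is $k$-intersecting}\}.
\]
\end{definition}

If a construction produces the same hyperedge several times, we merge the
copies and add their weights. Note that $A_k(c)=k$ for
$c\ge1$.\footnote{In \cite{HLQX} the intersection condition is imposed only
on distinct hyperedges. For $c<1$ this gives the same function, since a
$c$-weighting needs at least two hyperedges. At $c=1$ it lowers the value
to $1$, which does not affect any assertion of Theorem~\ref{T:shape} on
$(0,1]$.}
The next two theorems contain the main result of He, Lu, Qiu and Xu
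\cite[Theorems 1.3 and 1.4]{HLQX}.

\begin{theorem}\label{T:shape}
For every integer $k\ge1$, the function $A_k$ is finite, nonincreasing and
right continuous, and it has finitely many linear pieces on
$[\gamma,\infty)$ for every $\gamma>0$. Its discontinuities lie in a
sequence of rationals $1=c_0>c_1>\cdots\to0$.
\end{theorem}

\begin{theorem}\label{T:limit}
Fix an integer $r\ge3$ and a real number $0<c\le1$, and let $A_{r-2}(c^-)$
be the left limit of $A_{r-2}$ at $c$. Then, as $n\to\infty$,
\[
A_{r-2}(c)\,n-O(1)\le \ssat^{cn}(n,K_r)\le A_{r-2}(c^-)\,n+O(1).
\]
In particular, if $A_{r-2}$ is continuous at $c$, then
$\ssat^{cn}(n,K_r)=A_{r-2}(c)\,n+O(1)$, and so
$\lim_{n\to\infty}\ssat^{cn}(n,K_r)/n=A_{r-2}(c)$.
\end{theorem}

The difficulty lies in the lower bound, where a $k$-intersecting hypergraph
has to be found in an arbitrary $K_{k+2}$-semi-saturated graph. In
\cite{HLQX} this is done by splitting the degrees at $\log\log n$,
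excluding large sunflowers among the exceptional neighbourhoods, applying
the Erd\H{o}s--Rado theorem, and bounding how often each neighbourhood
occurs. The resulting error is $o(n)$. We replace these steps by
Lemma~\ref{L:kernel}, an elementary argument that finds the hypergraph on a
vertex set of \emph{bounded} size. The projective planes and the antichain
argument in $\mathbb{N}^d$ used in \cite{HLQX} for Theorem~\ref{T:shape}
are not needed either. We assume only textbook facts about polyhedra.

The device behind Lemma~\ref{L:kernel}, enlarging a set in rounds with one
representative for each trace, comes from Day's work on saturated graphs of
given minimum degree \cite{Day}. Calbet \cite{Calbet} obtained related
bounded sets from the two families theorem. Both arguments use
$K_r$-freeness, which is not available here. The lemma is also a graph
analogue of the theorem of Calczy\'nska-Kar{\l}owicz \cite{CK} that
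intersecting families of bounded rank have bounded kernels; see \cite{AF}.
Two standard steps are kept from \cite{HLQX}, which follows \cite{PS,AEHK}:
the count of tight constraints in Lemma~\ref{L:finite}, and the
construction for the upper bound.

By working with hypergraphs instead of graphs, we also get a short proof of
the explicit values in \cite[Theorem 1.5]{HLQX}.

\begin{theorem}\label{T:values}
For every integer $r\ge4$,
\[
A_{r-2}(c)=\left\{
\begin{array}{lll}
r-1 & \text{if } \frac{r-1}{r}\le c<1, & \quad\mathrm{(I)}\\[4pt]
r-1+(r-2)(1-c) & \text{if } \frac{2r-3}{2r-1}\le c<\frac{r-1}{r},
  & \quad\mathrm{(II)}\\[4pt]
3r-4-(2r-2)c & \text{if } \frac{r-2}{r-1}\le c<\frac{2r-3}{2r-1},
  & \quad\mathrm{(III)}\\[4pt]
r & \text{if } \frac{r}{r+2}\le c<\frac{r-2}{r-1}. & \quad\mathrm{(IV)}
\end{array}\right.
\]
\end{theorem}

Section~2 contains the complete proofs of Theorems~\ref{T:shape}
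and~\ref{T:limit}. Section~3, which is independent of it, proves
Theorem~\ref{T:values}. We do not revisit the separate results of
\cite{HLQX} on exact values for $\Delta$ close to $n$ and on joins.

\section{On $k$-intersecting hypergraphs of bounded size}

We first show that finitely many hypergraphs determine $A_k$ away from $0$.

\begin{lemma}\label{L:finite}
For $k\ge1$ and $0<\gamma\le1$ there is an integer $s$ such that, for every
$c\ge\gamma$, the infimum $A_k(c)$ is finite and is attained by a
hypergraph with at most $s$ vertices and at most $s$ hyperedges.
\end{lemma}

\begin{proof}
Fix an integer $q>2/\gamma$. Take $q$ sets, and for each pair of them
create $k$ vertices lying in just these two sets. The uniform weighting has
all loads $2/q<c$ and cost $C:=k(q-1)$. So $A_k(c)\le C$, and we need only
consider $k$-intersecting $\cH$ with $a(\cH,c)\le C$.

For such an $\cH$, let $y$ be an optimal extreme point of the polytope of
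$c$-weightings, and let $m$ be the number of its positive coordinates. The
loads add up to the cost, so at most $C/\gamma$ vertices have load exactly
$c$. An extreme point satisfies at least $|\cH|$ of the constraints with
equality. Hence $(|\cH|-m)+1+C/\gamma\ge|\cH|$, that is, $m\le1+C/\gamma$.

Discard the hyperedges of weight $0$. For each pair of remaining
hyperedges, equal or not, mark $k$ common vertices, and then remove all
unmarked vertices from the hyperedges. The result is $k$-intersecting, has
at most $m$ hyperedges and $km^2$ vertices, and inherits a $c$-weighting of
no greater cost. Take $s=\lceil k(1+C/\gamma)^2\rceil$. Up to isomorphism
there are finitely many hypergraphs on at most $s$ vertices, so the infimum
is attained.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:shape}]
Fix $\cH$. The triples $(y,c,z)$ such that $y$ is a $c$-weighting of cost
at most $z$ form a rational polyhedron. Hence so does its projection
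$\{(c,z):z\ge a(\cH,c)\}$. It follows that the nonincreasing function
$a(\cH,\cdot)$ is infinite below some rational number $c_{\cH}$, and is the
maximum of finitely many linear functions on $[c_{\cH},\infty)$.

By Lemma~\ref{L:finite}, on $[\gamma,\infty)$ the function $A_k$ is finite
and is the minimum of finitely many functions $a(\cH,\cdot)$. There it is
therefore nonincreasing and right continuous, has finitely many linear
pieces, and can jump only at the finitely many rationals $c_{\cH}\le1$.
Since $\gamma$ is arbitrarily small, the discontinuities together with
$1,\frac12,\frac13,\ldots$ form a sequence as required.
\end{proof}

The next lemma is the key step.

\begin{lemma}\label{L:kernel}
For every integer $D\ge1$ there is a number $M(D)$ with the following
property. If any two distinct nonadjacent vertices of a graph $G$ have at
least $k$ common neighbours, then there is a set $X\subseteq V(G)$ with
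$|X|\le M(D)$ such that
\[
|N(u)\cap N(v)\cap X|\ge k
\]
for all vertices $u,v\notin X$ of degree less than $D$, including $u=v$.
\end{lemma}

\begin{proof}
Call a vertex \emph{light} if its degree is less than $D$. Start with
$X_0=\emptyset$. Given $X_i$, group the light vertices $w$ by their trace
$N(w)\cap X_i$ and choose one representative from each group. Form
$X_{i+1}$ by adding to $X_i$ the set $N[w]$ for every representative $w$.
Then $|X_{i+1}|\le|X_i|+D2^{|X_i|}$, so the size of $X:=X_D$ is bounded in
terms of $D$.

Suppose that $u,v\notin X$ are light and $|N(u)\cap N(v)\cap X|<k$. For
$0\le i<D$, let $w$ be the representative with the same trace on $X_i$ as
$u$. Since $N[w]\subseteq X_{i+1}$ and $v\notin X$, the vertices $v$ and
$w$ are distinct and nonadjacent. So they have at least $k$ common
neighbours, all in $X_{i+1}$. Fewer than $k$ of these lie in $X_i$, because
$N(w)\cap X_i=N(u)\cap X_i$. Thus $v$ has a neighbour in each of the $D$
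disjoint sets $X_{i+1}\setminus X_i$, contradicting $d(v)<D$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:limit}]
Put $k=r-2$.

\medskip\noindent\textbf{Lower bound.}
The function $A_k$ is nonnegative, and by Theorem~\ref{T:shape} it is
linear on some interval $[c,c+\delta]$ with $\delta>0$. Hence, for a large
enough constant $\lambda>0$,
\begin{equation}\label{E:slope}
A_k(x)\ge A_k(c)-\lambda(x-c)\qquad\text{for all }x\ge c.
\end{equation}
Set $\mu=A_k(c)+\lambda c$ and $D=\lceil2\mu\rceil$.

Let $G$ be $K_r$-semi-saturated with $n$ vertices and $\Delta(G)\le cn$,
and take $X$ from Lemma~\ref{L:kernel}. Let $L$ be the set of vertices
outside $X$ of degree less than $D$, and let $\ell=|L|$. If $\ell>0$, the
sets $N(v)\cap X$ with $v\in L$ form a $k$-intersecting hypergraph. Giving
each of them weight $1/\ell$, we get loads at most $cn/\ell$ and cost
$e(L,X)/\ell$. So by \eqref{E:slope},
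\[
e(L,X)\ge \ell A_k(cn/\ell)\ge \ell A_k(c)-\lambda c(n-\ell)
=A_k(c)\,n-\mu(n-\ell).
\]
If $\ell=0$, the last expression is negative, so it is again a lower bound
for $e(L,X)$. The $n-\ell-|X|$ vertices outside $L\cup X$ have degree at
least $2\mu$, so they meet at least $\mu(n-\ell-|X|)$ further edges. Adding
the two counts gives
\[
e(G)\ge A_k(c)\,n-\mu|X|\ge A_k(c)\,n-\mu M(D).
\]

\medskip\noindent\textbf{Upper bound.}
Take $s$ from Lemma~\ref{L:finite} with $\gamma=c/2$, and let $n$ be so
large that $c':=c-2s/n\ge c/2$. Choose a $k$-intersecting $\cH$ with at
most $s$ vertices and at most $s$ hyperedges, and a $c'$-weighting $y$ of
$\cH$ of cost $A_k(c')$. Make $V(\cH)$ a clique. Split $n-|V(\cH)|$ new
vertices into classes $V_H$, $H\in\cH$, with $|V_H|\le\lceil y_Hn\rceil$,
and join every vertex of $V_H$ to all of $H$.

Every nonedge of the resulting graph $G$ has an end in some $V_H$. The
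common neighbourhood of its ends contains $H$ if the other end is in
$V(\cH)$, and contains $H\cap H'$ if the other end is in $V_{H'}$. Both are
cliques of order at least $k$, so $G$ is $K_r$-semi-saturated. Moreover,
\[
\Delta(G)\le c'n+2s=cn\qquad\text{and}\qquad e(G)\le A_k(c')\,n+2s^2.
\]
Finally $A_k(c')=A_k(c^-)+O(1/n)$, since $A_k$ is linear on an open
interval with right endpoint $c$.
\end{proof}

\section{The values of $A_{r-2}(c)$ for large $c$}

We now prove Theorem~\ref{T:values}. Put $k=r-2\ge2$ and $t=1-c>0$. The
values claimed in (I)--(IV) are, in this order,
\[
k+1,\qquad k+1+kt,\qquad k+2-2(c-kt),\qquad k+2,
\]
and the ranges are separated by the conditions
\[
c\ge\tfrac{r-1}{r}\Leftrightarrow(k+2)t\le1,\qquad
c\ge\tfrac{2r-3}{2r-1}\Leftrightarrow1+2kt\le3c,\qquad
c\ge\tfrac{r-2}{r-1}\Leftrightarrow kt\le c.
\]

\subsection{Upper bounds}

The following $k$-intersecting hypergraphs are symmetric versions of those
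in \cite[Appendix~B]{HLQX}. Here $K$ is a $k$-set, and the $z_i$ and $u_i$
are distinct vertices outside $K$.

\medskip\noindent\textbf{(I) and (IV).}
Weight uniformly all $(k+1)$-subsets of a $(k+2)$-set, or all
$(k+2)$-subsets of a $(k+4)$-set. The loads are $\frac{r-1}{r}$ and
$\frac{r}{r+2}$, and the costs are $k+1$ and $k+2$, respectively.

\medskip\noindent\textbf{(II).}
Give weight $(1-kt)/3$ to $K\cup\{z_i\}$ for $i=1,2,3$, and weight $t$ to
$(K\setminus\{x\})\cup\{z_1,z_2,z_3\}$ for each $x\in K$. The vertices of
$K$ have load $c$, each $z_i$ has load $(1+2kt)/3\le c$, and the cost is
$k+1+kt$.

\medskip\noindent\textbf{(III).}
For $i=1,2$, give weight $c-kt$ to $K\cup\{z_i\}$, and weight $t/2$ to
$(K\setminus\{x\})\cup\{z_1,z_2,u_i\}$ for each $x\in K$. Give the
remaining weight $1-2c+kt=(k+2)t-1>0$ to $K\cup\{u_1,u_2\}$. The vertices
of $K\cup\{z_1,z_2\}$ have load $c$. Each $u_i$ has load
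$1-2c+\frac32kt\le1-\frac c2\le c$, since $kt\le c$ and $c\ge\frac23$. The
cost is $k+2-2(c-kt)$.

\subsection{Lower bounds}

Consider any $c$-weighting of a $k$-intersecting hypergraph. Each vertex is
missed by hyperedges of total weight at least $t>0$. A hyperedge of size
$k$ would be contained in every hyperedge, so all sizes are at least $k+1$.
This settles (I), and from now on $(k+2)t>1$.

Call a hyperedge \emph{small} if it has size $k+1$. If there is none, the
cost is at least $k+2$, which suffices in every range. So suppose that
there is one. As in \cite[Section~3]{HLQX}, we use the fact that
\begin{equation}\label{E:miss}
\text{no hyperedge misses two vertices of a small hyperedge.}
\end{equation}
This gives $(k+1)t\le1$, that is, $kt\le c$. So we are not in range (IV),
which is thereby settled.

Next, the small hyperedges contain a common $k$-set $K$. This is clear if
there is only one. Otherwise write two of them as $K\cup\{z_1\}$ and
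$K\cup\{z_2\}$, and let $U$ be their union. By \eqref{E:miss}, a small
hyperedge missing some $x\in K$ would equal $U\setminus\{x\}$. Any two
vertices of $U$ would then lie together in one of these three small
hyperedges. So no hyperedge would miss two vertices of $U$, giving
$(k+2)t\le1$, a contradiction.

Thus the small hyperedges are the sets $K\cup\{z\}$ with $z$ in some
nonempty set $Z$. Let $\cM$ consist of the hyperedges that do not contain
$K$. By \eqref{E:miss}, each member of $\cM$ contains $Z$ and misses
exactly one vertex of $K$. Hence $\cM$ has weight at least $kt$. No member
of $\cM$ is small, so the cost is at least $k+1+kt$. This settles (II).

In range (III) we have $1+2kt>3c$. The load of $z\in Z$ shows that
$K\cup\{z\}$ has weight at most $c-kt$. So if $|Z|\le2$, the cost is at
least $k+2-2(c-kt)$. Otherwise pick distinct $z_1,z_2,z_3\in Z$. Some
hyperedge $E$ avoids all three, or else their loads would add up to at
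least $1+2kt>3c$. Every member of $\cM$ contains $z_1,z_2,z_3$ and $k$
vertices of $E$, so it has size at least $k+3$. Since $c\ge\frac12$, the
cost is at least
\[
k+1+2kt\ge k+2-2(c-kt).
\]
This settles (III) and proves Theorem~\ref{T:values}. \qed

\end{document}
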